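\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={(\arabic*)}}

\newcommand{\del}{\partial}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hess}{\operatorname{hess}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\sqrt{-1}}

\title{A direct approach to HKT Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53E30, 53C26}
\keywords{HKT geometry, Hermitian curvature flow, HKT-Einstein metrics}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the main theorem of Brienza and Streets on HKT Ricci flow. We obtain their key curvature identity from the pair symmetry of an algebraic curvature tensor, and the Riemannian form of the flow from the Bochner formula for holomorphic functions. We show that the Chern curvature alone detects finite time singularities. For initial data which are not HKT the two expressions for the flow differ, and an example on $\SU(3)$ shows that for one of them the blowup criterion needs a correction. Finally we construct their divergent sequence of HKT-Einstein metrics on the Hopf surface by an elementary rotation estimate.
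\end{abstract}

\maketitle

\section{Introduction}

HyperK\"ahler metrics with torsion (HKT metrics) go back to work of Howe and Papadopoulos on supersymmetric sigma models \cite{HP}. They play the part of K\"ahler metrics in hypercomplex geometry \cite{GP,Ver}, with the Ricci tensor replaced by $\Phi(g)$, the $J$-invariant part of the first Chern--Ricci tensor. The resulting flow
\begin{equation}\label{f:flow1}
\del_t g=-\Phi(g)
\end{equation}
was introduced in \cite{BGV}, and its existence theory is developed further in \cite{GV}. Brienza and Streets \cite{BS} discovered that on HKT metrics it agrees with a flow of the kind considered in \cite{HCF}, namely
\begin{equation}\label{f:flow2}
\del_t g=-S+Q.
\end{equation}
Here $S$ is the second Chern--Ricci tensor and $Q$ is quadratic in the torsion. The purpose of this paper is to give a simpler proof of their main result. The notation is recalled in \S\ref{s:HKT}.

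\begin{thm}\label{t:main} (cf. \cite[Theorem 1.1]{BS})
Let $g_0$ be a hyperHermitian metric on a compact hypercomplex manifold $(M^{4n},I,J,K)$.
\begin{enumerate}
\item Each of \eqref{f:flow1} and \eqref{f:flow2} has a unique maximal smooth solution starting at $g_0$, defined on some interval $[0,\tau)$.
\item If $\tau<\infty$, then
\[
\limsup_{t\to\tau}\,\sup_M|R^C|_{g_t}=\infty\ \text{ for \eqref{f:flow1}},\qquad
\limsup_{t\to\tau}\,\sup_M\bigl(|R^C|_{g_t}+|T|^2_{g_t}+|J|_{g_t}\bigr)=\infty\ \text{ for \eqref{f:flow2}}.
\]
\item If $g_0$ is HKT, the two maximal solutions coincide, and:
\begin{enumerate}
\item every $g_t$ is HKT;
\item the HKT forms evolve by $\del_t\Omega=\del_J\alpha$;
\item the metrics evolve by $\del_t g=-\Rc+\frac14H^2-\frac12\mathcal L_{\theta^\sharp}g-\frac12\hat Q^2$.
\end{enumerate}
\end{enumerate}
\end{thm}

In \cite{BS} the two equations are written as one, and item (2) asserts that one of $|R^C|$, $|T|^2$, $|\nabla^CT|$ blows up. Theorem \ref{t:main} contains that statement, with a sharper item (2), for \eqref{f:flow1} with any hyperHermitian data and for \eqref{f:flow2} with HKT data. In the remaining case we have added the term $|J|_{g_t}$, which is constant as long as $g_t$ is hyperHermitian. The reason is that $Q$ involves $J$, so the extension theorem of \cite{HCF} does not apply to it directly. In fact the criterion is false without such a term:

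\begin{prop}\label{p:example}
For a Joyce hypercomplex structure on $\SU(3)$ there is a hyperHermitian metric, not HKT, for which the solution of \eqref{f:flow2} has $\tau<\infty$ while $|R^C|$, $|T|$ and $|\nabla^CT|$ remain bounded.
\end{prop}

The proof of Theorem \ref{t:main} in \cite{BS} works with the Bismut connection. It combines several Ricci identities of Ivanov--Papadopoulos \cite{IP}, a curvature identity of Bismut, and the long time existence theory of \cite{HCF}. We use none of these. Item (3) comes from two computations at a point, starting from the equation $\del\Omega=0$. Item (2) comes from the observation that the Chern curvature is $\bar\del$ of the connection matrix, so that linear elliptic theory replaces evolution equations for curvature and torsion. Related criteria are proved by other methods in \cite{GS} for Chern--Ricci flow and in \cite{GaV} for Hermitian curvature flows. The scalar reduction we use is that of \cite{BGV,BS}.

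We also shorten the longest argument of \cite{BS}, which concerns the fixed points of the normalized flow.

\begin{thm}\label{t:hopf} (cf. \cite[Theorem 1.6]{BS})
On the standard Hopf surface $S^1\times\SU(2)$ there are smooth functions $u_k$ with $\Phi(e^{u_k}g_{\mathrm{Hopf}})=e^{u_k}g_{\mathrm{Hopf}}$ and $|u_k|_{C^0}\to\infty$.
\end{thm}

This reduces to the equation $\Delta_{S^3}u=4(1-e^u)$, for which an unbounded sequence of solutions had already been found by Miyamoto \cite{Mi} (see also \cite{LNZ}). Both \cite{Mi} and \cite{BS} shoot from a pole and prove that rescaled solutions converge to a spiralling orbit of an autonomous equation. From there \cite{Mi} counts half-turns, while \cite{BS} derives asymptotics for the shooting map. We keep their variables and Lyapunov function, and Miyamoto's idea of counting turns. The new point is a direct lower bound for the angular speed, which makes the limit equation and the convergence argument unnecessary. The other theorems of \cite{BS} are not discussed here.

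\section{HKT geometry}\label{s:HKT}

\subsection{Conventions}

Our conventions agree with those of \cite{BS}. Types, holomorphic coordinates and the word Hermitian refer to $I$, and tensors are extended complex linearly. We identify a real symmetric $I$-invariant tensor $h$ with the $(1,1)$-form $h(\cdot,I\cdot)$. In particular a Hermitian metric $g$ corresponds to its fundamental form $\omega$. We set
\[
h^+=\tfrac12\bigl(h+h(J\cdot,J\cdot)\bigr),\qquad
(\hess f)_{a\bar b}=\del_a\del_{\bar b}f,\qquad
\Delta_\omega f=g^{a\bar b}\del_a\del_{\bar b}f.
\]
The torsion, curvature and Ricci tensors of the Chern connection $\nabla^C$ are
\begin{gather*}
T_{ab\bar c}=\del_ag_{b\bar c}-\del_bg_{a\bar c},\qquad
R^C_{a\bar bk\bar l}=-\del_a\del_{\bar b}g_{k\bar l}+g^{p\bar q}\,\del_ag_{k\bar q}\,\del_{\bar b}g_{p\bar l},\\
S_{k\bar l}=g^{a\bar b}R^C_{a\bar bk\bar l},\qquad
\rho_{a\bar b}=g^{k\bar l}R^C_{a\bar bk\bar l}=-\del_a\del_{\bar b}\log\det g,
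\end{gather*}
and $\Phi(g)=\rho^+$. The Lee form is defined by $d\omega^{2n-1}=\theta\wedge\omega^{2n-1}$. The Laplace--Beltrami operator is $\Delta_g=2\Delta_\omega+\theta^\sharp$ \cite{Ga}.

The $3$-form $H=d^c\omega$ has type $(2,1)+(1,2)$, with $H_{ab\bar c}=-T_{ab\bar c}$. In a real orthonormal frame put
\[
H^2(X,Y)=\sum_{i,j}H(X,e_i,e_j)H(Y,e_i,e_j),\qquad
H_I^2(X,Y)=\sum_{i,j}H(X,Ie_i,e_j)H(Y,e_i,e_j).
\]
The $2$-form $Q$ and the symmetric tensor $\hat Q^2$ of \cite{BS} are
\begin{align*}
Q(X,Y)&=g(i_XT,i_{IY}T)-\tfrac12\bigl(H_I^2(X,Y)-H_I^2(JX,JY)\bigr),\\
\hat Q^2(X,Y)&=H_I^2(IX,Y)-H_I^2(JX,KY),
\end{align*}
and we use these formulas for every Hermitian metric. In a unitary frame they are expressed through
\[
A_{k\bar l}=\sum_{a,b}T_{ka\bar b}\ol{T_{la\bar b}},\qquad
B_{k\bar l}=\sum_{a,b}\ol{T_{ab\bar k}}\,T_{ab\bar l}.
\]
Indeed, split each sum over $i,j$ by type. The form $g(i_XT,i_{IY}T)$ corresponds to $A$. In $H_I^2$ the two terms of mixed type cancel, so that $H_I^2$ corresponds to $B$, while in $H^2$ they add. Thus
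\begin{equation}\label{f:dictionary}
Q=A-B^+,\qquad \hat Q^2=2B^+,\qquad H^2_{k\bar l}=2A_{k\bar l}+B_{k\bar l},\qquad H^2_{kl}=-2\sum_{a,b}T_{ka\bar b}T_{lb\bar a}.
\end{equation}

\subsection{Hypercomplex manifolds}

In holomorphic coordinates consider the $(0,1)$-vector fields $D_a=J\del_a=J_a^{\bar k}\del_{\bar k}$. Integrability of $J$ gives $[D_a,D_b]=J([\del_a,D_b]+[D_a,\del_b])$. The left side has type $(0,1)$ and the right side has type $(1,0)$, so
\begin{equation}\label{f:brackets}
[D_a,D_b]=0,\qquad [\del_a,D_b]=[\del_b,D_a].
\end{equation}
The second equation says that $\del_aJ_b^{\bar k}$ is symmetric in $a,b$. Verbitsky's operator $\del_J$ anticommutes with $\del$ \cite{Ver}, and on functions it is $\del_Jf=-(D_af)\,dz^a$. Therefore
\begin{equation}\label{f:L}
L_{ab}f:=\del_aD_bf-\del_bD_af=-\del\del_Jf(\del_a,\del_b)
=J_b^{\bar k}\del_a\del_{\bar k}f-J_a^{\bar k}\del_b\del_{\bar k}f=2(\hess f)^+(\del_a,D_b).
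\end{equation}

The next lemma allows us to treat $J$ as a constant matrix. The coordinates are the familiar normal coordinates of the Obata connection \cite{DS,GV}. Related cancellations of second derivatives of $J$ are used in \cite{GV} on hyperK\"ahler backgrounds.

\begin{lem}\label{l:coords}
Every $p\in M$ is the center of holomorphic coordinates in which, at $p$,
\[
dJ_c^{\bar k}=0,\qquad L_{ab}J_c^{\bar k}=0.
\]
Given a Hermitian metric $g$, we can also arrange that $g_{a\bar b}(p)=\delta_{ab}$.
\end{lem}

\begin{proof}
Start with coordinates centered and unitary at $p$, and write $[\del_a,D_b]=C_{ab}^cD_c$ at $p$. The constants $C_{ab}^c$ are symmetric in $a,b$ by \eqref{f:brackets}. Since $D_a$ annihilates holomorphic functions, the substitution $z^c=w^c-\frac12C^c_{ab}w^aw^b$ makes $[\del_a,D_b]$ vanish at $p$. This means $\del J_c^{\bar k}=0$ at $p$. Applying $\bar\del$ to $J_a^{\bar k}\ol{J_k^{\bar b}}=-\delta_a^b$ then gives $\bar\del J_c^{\bar k}=0$ at $p$. Finally, at $p$,
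\[
\del_aD_bJ_c^{\bar k}=\del_aD_bD_c\bar z^k=\del_aD_cD_b\bar z^k=D_c\del_aJ_b^{\bar k},
\]
and the right side is symmetric in $a,b$.
\end{proof}

\subsection{HKT metrics}

A Hermitian metric is hyperHermitian if $g^+=g$. In that case $\omega_J=g(\cdot,J\cdot)$ splits as $\Omega+\ol\Omega$, where $\Omega$ is the $(2,0)$-form with components
\[
\Omega_{ab}=g_{a\bar k}J_b^{\bar k}=\omega_J(\del_a,\del_b)=\omega_J(D_a,D_b).
\]
The metric is \emph{HKT} if $\del\Omega=0$, that is, if $d\omega_J$ has no part of type $(3,0)$ or $(0,3)$. Evaluating $d\omega_J$ on the commuting fields $\del_a$, and then on the commuting fields $D_a$, we find that an HKT metric satisfies
\begin{equation}\label{f:cyclic}
\del_a\Omega_{bc}+\del_b\Omega_{ca}+\del_c\Omega_{ab}=0,\qquad
D_a\Omega_{bc}+D_b\Omega_{ca}+D_c\Omega_{ab}=0.
\end{equation}

The $(1,0)$-form $\alpha$ is defined by $\del\ol\Omega^n=\alpha\wedge\ol\Omega^n$. We include a proof of its known relation to $\Phi$ (cf. \cite[\S2]{BS}).

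\begin{lem}\label{l:alpha}
For a hyperHermitian metric, $\del_J\alpha(\del_a,\del_b)=-\Phi(g)(\del_a,D_b)$.
\end{lem}

\begin{proof}
Use the coordinates of Lemma \ref{l:coords}. The coefficient of $\Omega^n$ is a constant times the Pfaffian of $(\Omega_{ab})$, whose square is $\det g\cdot\det(J_a^{\bar k})$. Moreover $|\det(J_a^{\bar k})|=1$. Hence
\[
\alpha=\tfrac12\del\bigl(\log\det g-\log\det(J_a^{\bar k})\bigr).
\]
The operators $L_{ab}$ annihilate the last logarithm at $p$. So $\del_J\alpha=-\frac12\del\del_J\log\det g$ there, and \eqref{f:L} gives the claim.
\end{proof}

\section{HKT Ricci flow}

This section contains the proofs of Theorem \ref{t:main} and Proposition \ref{p:example}.

\subsection{Curvature identities}

In K\"ahler geometry the two Chern--Ricci tensors agree because $\del_a\del_{\bar b}g_{c\bar d}=\del_c\del_{\bar d}g_{a\bar b}$. Our first identity rests on a quaternionic version of this symmetry.

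\begin{prop}\label{p:chern}
For an HKT metric, $\Phi(g)=S-Q$.
\end{prop}

\begin{proof}
We compute at the center of the coordinates of Lemma \ref{l:coords}. There the matrix $J_b^{\bar a}=\Omega_{ab}$ is skew and unitary, it passes through first derivatives and through the $L_{ab}$, and $\del_b$ commutes with $D_a$.

Consider
\[
L_{ab}\Omega_{cd}=\del_a(D_b\Omega_{cd})-D_a(\del_b\Omega_{cd}).
\]
This is skew in $a,b$ and in $c,d$, and its cyclic sum over $b,c,d$ vanishes by \eqref{f:cyclic}. It therefore has the symmetries of a Riemann curvature tensor, and in particular
\[
L_{ab}\Omega_{cd}=L_{cd}\Omega_{ab}.
\]
Multiply by $\ol{\Omega_{ab}}$, sum over $a,b$, and use $\sum_b\ol{\Omega_{ab}}J_b^{\bar k}=\delta_{ak}$. By \eqref{f:L} the left side becomes $2(\Delta_\omega g_{c\bar k})J_d^{\bar k}$. The right side becomes $L_{cd}\sigma=2(\hess\sigma)^+_{c\bar k}J_d^{\bar k}$, where $\sigma=\sum_ag_{a\bar a}$. Hence
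\begin{equation}\label{f:swap}
\Delta_\omega g_{k\bar l}=(\hess\sigma)^+_{k\bar l}.
\end{equation}

For the first derivatives, \eqref{f:cyclic} gives
\[
\del_c\Omega_{ab}=\del_b\Omega_{ac}-\del_a\Omega_{bc}=-T_{ab\bar k}J_c^{\bar k}.
\]
Since $J$ is unitary, the two traces of $R^C$ are
\begin{align*}
S_{k\bar l}&=-\Delta_\omega g_{k\bar l}+\sum_{b,c}\del_c\Omega_{kb}\,\ol{\del_c\Omega_{lb}}=-\Delta_\omega g_{k\bar l}+A_{k\bar l},\\
\rho_{k\bar l}&=-\del_k\del_{\bar l}\sigma+\sum_{a,b}\del_k\Omega_{ab}\,\ol{\del_l\Omega_{ab}}=-\del_k\del_{\bar l}\sigma+B(J\del_k,J\del_{\bar l}).
\end{align*}
Now \eqref{f:swap} yields $\rho^+=S-A+B^+$, which is $S-Q$ by \eqref{f:dictionary}.
\end{proof}

The second identity does not involve $J$. It can be extracted from \cite{IP}, and it is familiar from pluriclosed flow \cite{ST}. We derive it from the Bochner formula.

\begin{prop}\label{p:riem}
For any Hermitian metric, $S-A=\Rc-\frac14H^2+\frac12\mathcal L_{\theta^\sharp}g$.
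\end{prop}

\begin{proof}
Let $E=\Rc+\frac12\mathcal L_{\theta^\sharp}g$, and let $\nabla$ be the Levi-Civita connection. If $\Delta_\omega f=\Delta_\omega h=0$, then $\Delta_gf=\theta^\sharp f$ and $\Delta_gh=\theta^\sharp h$, and the Bochner formula becomes
\begin{equation}\label{f:bochner}
\Delta_\omega\langle df,dh\rangle=\langle\nabla^2f,\nabla^2h\rangle+E(\nabla f,\nabla h).
\end{equation}
The brackets are complex bilinear. We apply this to holomorphic coordinates and their conjugates.

A quadratic change of coordinates removes the part of $\del_ag_{b\bar c}$ which is symmetric in $a,b$. So at a given point we may assume $g_{a\bar b}=\delta_{ab}$ and $\del_ag_{b\bar c}=\frac12T_{ab\bar c}$. At that point $\nabla\bar z^k=\del_k$, and the Christoffel symbols show that $\nabla^2\bar z^k$ has only the mixed components
\[
\nabla^2\bar z^k(\del_a,\del_{\bar b})=-\tfrac12(\del_ag_{k\bar b}-\del_kg_{a\bar b})=\tfrac12T_{ka\bar b}.
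\]
For $f=\bar z^k$ and $h=\bar z^l$ we have $\langle df,dh\rangle\equiv0$. Thus \eqref{f:bochner} and \eqref{f:dictionary} give
\[
E_{kl}=-\tfrac12\sum_{a,b}T_{ka\bar b}T_{lb\bar a}=\tfrac14H^2_{kl}.
\]
For $f=\bar z^k$ and $h=z^l$ the Hessian term is $\frac12A_{k\bar l}$, and the left side of \eqref{f:bochner} is
\[
\Delta_\omega g^{l\bar k}=-\Delta_\omega g_{k\bar l}+\sum_{a,b}\bigl(\del_ag_{k\bar b}\,\del_{\bar a}g_{b\bar l}+\del_{\bar a}g_{k\bar b}\,\del_ag_{b\bar l}\bigr)=S_{k\bar l}+\tfrac14B_{k\bar l}.
\]
So $E_{k\bar l}=(S+\frac14B-\frac12A)_{k\bar l}=(S-A+\frac14H^2)_{k\bar l}$.
\end{proof}

\subsection{A regularity lemma}

Let $U_r$ denote the ball of radius $r$ in $\mathbb C^{2n}$.

\begin{lem}\label{l:reg}
Let $G=(g_{k\bar l})$ be a Hermitian metric on $U_3$ with $\Lambda^{-1}\le G\le\Lambda$ and $|R^C|\le\Lambda$. Then $\|G\|_{C^{1,\eps}(U_1)}\le C(n,\Lambda)$ for some $\eps=\eps(n)\in(0,1)$.
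\end{lem}

\begin{proof}
Let $\Delta_0=\sum_a\del_a\del_{\bar a}$. The formula for $\sum_{a,k}R^C_{a\bar ak\bar k}$ gives $\Lambda^{-1}|\del G|^2\le C+\Delta_0\tr G$. Multiply by a cutoff function and integrate by parts twice. This bounds the matrices $\Gamma_a=(\del_aG)G^{-1}$ in $L^2(U_2)$.

Next, $\del_{\bar b}\Gamma_a=-R^C_{a\bar b}G^{-1}$ is bounded, so $\Delta_0\Gamma_a=\sum_b\del_b(\del_{\bar b}\Gamma_a)$ is the divergence of a bounded field. The interior estimate for the Poisson equation,
\[
\|v\|_{C^\eps(U_1)}\le C\bigl(\|v\|_{L^2(U_2)}+\|X\|_{L^\infty(U_2)}\bigr)\quad\text{when }\Delta_0v=\operatorname{div}X
\]
(see \cite[Theorem 8.24]{GT}), bounds $\Gamma_a$ in $C^\eps(U_1)$. Since $\del_aG=\Gamma_aG$ and $G$ is Hermitian, this bounds $G$ first in $C^1$ and then in $C^{1,\eps}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

We use two standard facts from parabolic theory (see \cite{Kr} and \cite[Chapter 15]{Ta}). The first is short time existence and uniqueness, on a compact manifold, for strictly parabolic quasilinear systems and strictly parabolic scalar equations. The second is the interior Schauder estimate for linear scalar equations.

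\begin{proof}[Proof of Theorem \ref{t:main}]
(1) In coordinates \eqref{f:flow2} is the strictly parabolic system
\begin{equation}\label{f:system}
\del_tg_{k\bar l}=g^{a\bar b}\del_a\del_{\bar b}g_{k\bar l}+F_{k\bar l}(z,g,dg),
\end{equation}
with $F$ smooth. For \eqref{f:flow1}, consider the scalar equation
\begin{equation}\label{f:scalar}
\del_t\varphi=\log\frac{\det g_t}{\det g_0},\qquad g_t=g_0-t\Phi(g_0)+(\hess\varphi)^+,\qquad\varphi|_{t=0}=0.
\end{equation}
A solution of \eqref{f:scalar} gives a solution of \eqref{f:flow1}. Conversely every solution of \eqref{f:flow1} arises in this way, with $\varphi=\int_0^t\log(\det g_s/\det g_0)\,ds$. Since $g_t^+=g_t$, the linearization of \eqref{f:scalar} is $\del_t-\Delta_{\omega_t}$, so this equation is strictly parabolic too.

(2) Suppose that $\tau<\infty$ and that the stated quantity is bounded. We have $|\Phi(g)|\le C|R^C|$ for hyperHermitian $g$, and $|S-Q|\le C|R^C|+C(1+|J|^2)|T|^2$ in general. So in both cases $|\del_tg|_{g_t}\le C$, and the metrics $g_t$ are uniformly equivalent to $g_0$. Lemma \ref{l:reg} bounds them in $C^{1,\eps}$. Interpolation with $\|g_t-g_s\|_{C^0}\le C|t-s|$ gives $\|g_t-g_s\|_{C^1}\le C|t-s|^{\eps/(1+\eps)}$. Thus $g$ and $dg$ are bounded in the parabolic H\"older space $C^{\eps,\eps/2}$.

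For \eqref{f:flow2}, we can now apply the Schauder estimate repeatedly to each component of \eqref{f:system}. For \eqref{f:flow1}, note that
\[
(\del_t-\Delta_{\omega_0})\varphi=\log\frac{\det g_t}{\det g_0}-\tr_{g_0}\bigl(g_t-g_0+t\Phi(g_0)\bigr)
\]
is bounded in $C^{\eps,\eps/2}$. Hence $\varphi$ is bounded in $C^{2+\eps,1+\eps/2}$, and we can apply the Schauder estimate repeatedly to the derivatives of \eqref{f:scalar}. In both cases $g_t$ converges smoothly as $t\to\tau$. By (1) the solution continues, contradicting maximality.

(3) Let $g_t$ be the maximal solution of \eqref{f:flow1}. By \eqref{f:scalar} and \eqref{f:L}, locally
\[
\Omega_t=\Omega_0-\tfrac12\del\del_J(\varphi+t\log\det g_0).
\]
This form is $\del$-closed, which proves (a). Lemma \ref{l:alpha} gives (b). By Proposition \ref{p:chern}, $g_t$ also solves \eqref{f:flow2}. It is the maximal solution of that equation, because a smooth continuation past $\tau<\infty$ would keep $|R^C|$ bounded, contrary to (2). Finally $\del_tg=-(S-A)-B^+$, so (c) follows from Proposition \ref{p:riem} and $\hat Q^2=2B^+$.
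\end{proof}

\subsection{A collapsing solution on \texorpdfstring{$\SU(3)$}{SU(3)}}

The following example serves only to justify the term $|J|$ in item (2). It is not used elsewhere.

\begin{proof}[Proof of Proposition \ref{p:example}]
Let $(\vartheta_{ij})$ be the Maurer--Cartan form of $\SU(3)$. Joyce's construction \cite{Jo} gives a left-invariant hypercomplex structure with $(1,0)$-forms
\[
\eta^0=\tfrac12(\vartheta_{11}-\vartheta_{33}+\ii\,\vartheta_{22}),\qquad\eta^1=\vartheta_{12},\qquad\eta^2=\vartheta_{23},\qquad\eta^3=\vartheta_{13},
\]
for which $\eta^3\circ J=\bar\eta^0$ and $\eta^2\circ J=\bar\eta^1$. Write $\eta^{a\bar b}=\eta^a\wedge\bar\eta^b$ and $\mu=\frac12(1-\ii)$. The structure equations are $d\eta^a=-\gamma^a\wedge\eta^a+\xi^a$, where
\begin{gather*}
\gamma^0=0,\qquad\gamma^1=\vartheta_{11}-\vartheta_{22},\qquad\gamma^2=\vartheta_{22}-\vartheta_{33},\qquad\gamma^3=\gamma^1+\gamma^2,\\
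\xi^0=\mu\eta^{1\bar1}+\bar\mu\eta^{2\bar2}+\eta^{3\bar3},\qquad\xi^1=\eta^{3\bar2},\qquad\xi^2=-\eta^{3\bar1},\qquad\xi^3=-\eta^1\wedge\eta^2,\\
d\gamma^1=2\eta^{1\bar1}-\eta^{2\bar2}+\eta^{3\bar3},\qquad d\gamma^2=-\eta^{1\bar1}+2\eta^{2\bar2}+\eta^{3\bar3}.
\end{gather*}

Consider the left-invariant metrics $(g_{a\bar b})=\operatorname{diag}(y,x,x,w)$. Such a metric is hyperHermitian exactly when $y=w$. Up to skew symmetry, its torsion has the components
\[
T_{01\bar1}=\bar\mu y,\qquad T_{02\bar2}=\mu y,\qquad T_{03\bar3}=y,\qquad T_{12\bar3}=2x-w.
\]
Its Chern connection matrix is $\operatorname{diag}(\gamma^a)+\beta-\beta^*$, where the nonzero entries of $\beta$ are
\[
\beta^0_1=\mu\bar\eta^1,\qquad\beta^0_2=\bar\mu\bar\eta^2,\qquad\beta^0_3=\bar\eta^3,\qquad\beta^1_3=\bar\eta^2,\qquad\beta^2_3=-\bar\eta^1.
\]
Invariance under the diagonal torus makes $S$, $A$ and $B$ diagonal. Moreover
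\[
S_{a\bar a}/g_{a\bar a}=\tr_gd\gamma^a+\sum_b\bigl(|\beta^a_b|^2-|\beta^b_a|^2\bigr),
\]
where $\tr_g\eta^{c\bar c}=1/g_{c\bar c}$ and the norms are those of endomorphism-valued forms. With $q=y/w$ and $r=w/x$ we obtain
\[
\begin{array}{c|ccc}
a&S_{a\bar a}&A_{a\bar a}&B_{a\bar a}\\ \hline
0&q^2(1+r^2)&q^2(1+r^2)&0\\
1,2&1+2/r-qr/2&(2-r)^2/r+qr/2&qr\\
3&2r-q&q&2(2-r)^2+2q
\end{array}
\]
The operation $B\mapsto B^+$ averages the entries $0,3$ and the entries $1,2$. So \eqref{f:flow2} reduces to
\[
\dot y=-(2-r)^2-q,\qquad\dot w=-(2-r)^2+q-2r,\qquad\dot x=2/r+r-5.
\]

Start from $y=w=1$ and $x=4$. As long as $q\le1$ and $r\le\frac14$, we have
\[
\dot y\le-3,\qquad-4\le\dot w<0,\qquad0<\dot x\le2x/w,\qquad w\dot q\le-3(1-q)-\tfrac12q\le-\tfrac12.
\]
Thus $q$ and $r$ decrease, these inequalities persist, and $\tau\le\frac13$. Also $\frac d{dt}\log w\ge8\dot q$, so $w\ge e^{-8}$. It follows that $x$ and $w$ stay between positive constants, and that $y\to0$ as $t\to\tau$. Since $q<1$ for $t>0$, the initial metric is not HKT, by Theorem \ref{t:main}(3).

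None of $\xi^a$, $d\gamma^a$, $\beta^a_b$ involves $\eta^0$ or $\bar\eta^0$, and $\beta^a_0=0$. Hence the Hermitian connection $\nabla^0$ with matrix $\operatorname{diag}(\gamma^a)$ has bounded torsion $\xi$ and bounded curvature $R^0$, and $\beta$ and $T$ are bounded. The tensors $\beta$ and $T$ are $\nabla^0$-parallel, because they have constant coefficients and are torus invariant. Therefore $R^C=R^0+\beta*\xi+\beta*\beta$ and $\nabla^CT=\beta*T$ are bounded.
\end{proof}

\section{HKT-Einstein metrics on the Hopf surface}

View $S^1\times\SU(2)$ as a quotient of $\mathbb C^2\setminus\{0\}$ by a dilation, with $(g_{\mathrm{Hopf}})_{a\bar b}=|z|^{-2}\delta_{ab}$. For $g_{a\bar b}=e^v\delta_{ab}$ we have $\rho=-2\hess v$, and so $\Phi(g)_{a\bar b}=-\frac14(\Delta_{\mathbb R^4}v)\delta_{ab}$. Take $v=u-2\log|z|$, with $u$ a function on the unit sphere $S^3$. Then $\Phi(g)=g$ is equivalent to $\Delta_{S^3}u=4(1-e^u)$. If $u$ depends only on the distance $r$ to a pole, this reads
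\begin{equation}\label{f:ode}
u''+2\cot r\,u'=4(1-e^u).
\end{equation}

\begin{lem}\label{l:shoot}
For $a\ge1$, equation \eqref{f:ode} has a solution $u_a\le a$ on $[0,\pi/2]$ with $u_a(0)=a$ and $u_a'(0)=0$, which depends continuously on $a$ in $C^1$. If $u_a'(\pi/2)=0$, then $u_a$ extends to a smooth solution on $S^3$.
\end{lem}

\begin{proof}
The initial value problem is equivalent to
\begin{equation}\label{f:integral}
u'(r)=4\int_0^r\frac{\sin^2s}{\sin^2r}\,\bigl(1-e^{u(s)}\bigr)\,ds,\qquad u(0)=a.
\end{equation}
The kernel is at most $1$, so Picard iteration gives local existence and continuous dependence. The quantity $\frac12(u')^2+4(e^u-u)$ has derivative $-2\cot r\,(u')^2\le0$. Hence the solution reaches $\pi/2$ and satisfies $u\le a$. If $u'(\pi/2)=0$, reflection in the equator gives a $C^1$ function on $S^3$ which solves the equation away from the poles. It is a weak solution on $S^3$, and so it is smooth.
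\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hopf}]
Let $u=u_a$ and $y=u+\log(2\sin^2r)$, and let a dot denote $\sin r\,\frac d{dr}$. Then $\dot y=u'\sin r+2\cos r$, and \eqref{f:ode} becomes
\begin{equation}\label{f:oscillator}
\ddot y+\cos r\,\dot y+2(e^y-1)=0.
\end{equation}
The energy $\mathcal E=\frac12\dot y^2+2(e^y-1-y)$ is nonincreasing, since $\dot{\mathcal E}=-\cos r\,\dot y^2$.

We first bound $\mathcal E$ at the radius $r_a\in(0,\pi/4)$ defined by $2e^a\sin^2r_a=1$. On $(0,r_a]$, formula \eqref{f:integral} and $u\le a$ give
\[
-u'\le\frac{4e^a}{\sin^2r}\cdot\frac{\sin^3r}{3\cos r}\le2e^a\sin r.
\]
Thus $-u'\sin r\le1$ and $a-u\le2e^a(1-\cos r)\le1$ on this interval. In particular $u\ge0$ there, so $u'\le0$ by \eqref{f:integral}. At $r=r_a$, where $y=u-a$, we conclude that
\[
-1\le y\le0,\qquad0<\dot y\le2,\qquad\mathcal E\le2+2/e<3.
\]
On $[r_a,\pi/2]$ we then have $\mathcal E<3$, which forces $y>-\frac52$. The increasing function $\kappa(y)=2(e^y-1)/y$, with $\kappa(0)=2$, therefore satisfies $\kappa(y)>\frac23$ on this interval.

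By uniqueness for \eqref{f:oscillator}, the pair $(y,\dot y)$ never vanishes. Introduce the Pr\"ufer angle $\psi$ by $(y,\dot y)=R(\sin\psi,\cos\psi)$, with $R>0$ and $\psi(r_a)\in(-\pi/2,0]$. On $[r_a,\pi/2]$,
\[
\dot\psi=\cos^2\psi+\cos r\,\sin\psi\cos\psi+\kappa(y)\sin^2\psi\ge\tfrac23-\tfrac12=\tfrac16.
\]
The final angle $\Psi(a)=\psi(\pi/2)$ is continuous in $a\in[1,\infty)$, and
\[
\Psi(a)\ge-\frac\pi2+\frac16\int_{r_a}^{\pi/2}\frac{dr}{\sin r}\longrightarrow\infty\qquad\text{as }a\to\infty.
\]
So for every large integer $k$ there is $a_k$ with $\Psi(a_k)=(k+\frac12)\pi$. We have $a_k\to\infty$, because $\Psi$ is bounded on compact sets. For these values $u_{a_k}'(\pi/2)=\dot y(\pi/2)=0$. Lemma \ref{l:shoot} now gives smooth solutions $u_k$ with $|u_k|_{C^0}\ge a_k$.
\end{proof}

\end{document}
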